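\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,microtype}
\usepackage{xcolor,mdframed}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\runin}[1]{\par\vspace{7pt}\noindent{\bf #1~}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{shade}{\begin{mdframed}[backgroundcolor=lightgray!40,
  hidealllines=true,innertopmargin=2pt]}{\end{mdframed}}

\title{A Short Proof for Generalized Matching Reconfiguration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To \emph{reconfigure} a matching is to turn it into a prescribed target
matching a few edges at a time. Solomon and Solomon (ITCS'21) proved that a
heavier target can always be reached, in linear time, by phases of $O(1/\eps)$
changes, so that at the end of each phase the weight lost is at most that of
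one source edge, and also at most an $\eps$ fraction of the source weight.

We give a simpler proof. A single induction, modeled on a classical solution of
the gasoline puzzle, orders the edges of the two matchings. All intermediate
matchings are then given by one formula, and each is short of the source by at
most the weight of one source edge, a different edge each time. Both guarantees
follow at once. Our phases make at most $2\lceil 1/\eps\rceil$ changes, which
is optimal up to an additive $2$.

We also recover the unweighted version of the theorem, and its application to
the worst-case recourse of dynamic matching algorithms.
\end{abstract}

\section{Introduction}

Suppose that a matching is in use in some network and a better one becomes
available. If only a few edges can be rewired at a time, the network has to run
on intermediate matchings for a while, and these should be nearly as good as
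the one we started with. Solomon and Solomon~\cite{SS21} showed that such a
gradual transformation always exists. The purpose of this paper is to prove
their theorem in about a page.

\runin{1.1~ Graph reconfiguration.}
Ito et al.~\cite{Ito11} gave a polynomial-time algorithm that decides whether
two matchings are connected by single insertions and deletions, subject to a
lower bound on the size. The generalization studied in~\cite{SS21} allows
larger moves. An \emph{operation} inserts or deletes one edge, a \emph{phase}
consists of at most $\Delta$ operations, and the solution is inspected only
at the ends of phases. The question is how small $\Delta$ can be if
\emph{every} source matching $\cM$ is to be transformable into \emph{every}
target matching $\cM'$ with little loss.

\runin{1.2~ Our contribution.}
We reprove the following two theorems of~\cite{SS21}. The second is the main
technical result of that paper and our main subject; we derive everything else
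from it. Weights are nonnegative, and arithmetic on them takes constant time.

\begin{shade}
\begin{theorem}[MCM]\label{th:mcm}
Let $\cM,\cM'$ be matchings of a graph. In time $O(|\cM|+|\cM'|)$ one can
compute a transformation of $\cM$ into $\cM'$ with $\Delta=2$ in which every
phase ends at a matching of size at least $\min\{|\cM|,|\cM'|-1\}$.
\end{theorem}
\end{shade}

\begin{shade}
\begin{theorem}[MWM]\label{th:mwm}
Let $\cM,\cM'$ be matchings of a weighted graph with $w(\cM')\ge w(\cM)$, let
$W$ be the largest weight in $\cM$ (zero if $\cM=\emptyset$), and let
$\eps>0$. In time $O(|\cM|+|\cM'|)$ one can compute a transformation of $\cM$
into $\cM'$ with $\Delta=2\lceil1/\eps\rceil$ in which every phase ends at a
matching of weight at least
\[
  \max\{w(\cM)-W,\ (1-\eps)\,w(\cM)\}.
\]
\end{theorem}
\end{shade}

\noindent{\bf Remark.}
The statements in~\cite{SS21} are slightly weaker: they have $\Delta=3$ and
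$\Delta=O(1/\eps)$, respectively, and allow the transformation to stop at a
superset of $\cM'$. As observed there, a lighter target is handled by running
the transformation from $\cM'$ to $\cM$ backwards.

\runin{1.2.1~ Application: worst-case recourse in dynamic graphs.}
A \emph{fully dynamic} graph starts empty, and each update inserts or deletes
an edge, or a vertex with its edges. The \emph{recourse} of an algorithm is
the number of changes it makes to its matching in an update. A
\emph{$\beta$-MWM} is a matching whose weight is at least $1/\beta$ times the
maximum. The next theorem combines the two black-box reductions
of~\cite{SS21}; the one for maximum cardinality matching is the case $\psi=1$.

\begin{shade}
\begin{theorem}\label{th:dyn}
Let $\beta\ge1$ and $0<\eps\le1$. Suppose an algorithm $\cA$ maintains a
$\beta$-MWM with update time $T$ in a fully dynamic graph with weights in
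$[1,\psi]$.\footnote{The range $[1,\psi]$ is the form in which the aspect
ratio is used in \cite[Section~3.3]{SS21}. As in \cite[Section~3.2]{SS21}, we
assume that the matching held by $\cA$ at a given step can be listed in
constant time per edge, and that the listing may be spread over the following
steps. Appendix~\ref{app:impl} removes the latter assumption.}
Then a $\beta(1+\eps)$-MWM can be maintained with update time $T+O(\psi/\eps)$
and worst-case recourse $O(\psi/\eps)$. The new time bound is worst-case or
amortized according as $T$ is.
\end{theorem}
\end{shade}

\runin{1.3~ Related work.}
The \emph{gasoline puzzle}~\cite{Lov79} asks to show that if the stations on a
circular road together hold enough fuel for one lap, then a car starting empty
at a suitable station can complete the lap. There are two well-known
solutions. One starts where the running fuel balance is smallest. The other
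finds a station with enough fuel to reach the next one, merges the two, and
applies induction. Berger et al.~\cite{BBGS11} applied the puzzle to
alternating cycles in their work on budgeted matchings, and the proof
in~\cite{SS21} rests on the first solution. We borrow the second. What we add
is a relaxed notion of order for which this induction works on all of
$\cM\cup\cM'$ at once, and the observation that the phases can then be found
by counting.

The time windows in the proof of Theorem~\ref{th:dyn} are due to Gupta and
Peng~\cite{GP13}; running a transformation inside each window, towards a
truncated target, is due to~\cite{SS21}. For approximation ratios close to
$1$, Bernstein et al.~\cite[Section~5.4]{BCDLST25} later obtained
\emph{amortized} recourse polylogarithmic in $\psi$. We know of no earlier
proof of Theorem~\ref{th:mwm} other than the original one.

\runin{1.4~ Organization.}
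Section~\ref{sec:old} recalls the original argument, for comparison only. The
whole proof of Theorem~\ref{th:mwm} is in Sections 3.1 and 3.2.
Theorems~\ref{th:mcm} and~\ref{th:dyn} are deduced in Sections 3.3 and 3.4,
and Section~\ref{sec:opt} bounds $\Delta$ from below.

\section{The transformation of \cite{SS21}}\label{sec:old}

The proof in \cite[App.~D]{SS21} has four layers. First, it maintains the set
of ``good'' target edges, which can be inserted at no loss, and gives them
priority. Second, it splits $\cM\oplus\cM'$ into paths and cycles, sorts these
by the sign of their gain, and carries the surplus from one to the next.
Third, it locates a prefix of minimum gain in each path or cycle; depending on
the sign of this minimum, it makes either one pass or two passes, on a suffix
and a prefix, which are analyzed separately. Fourth, it forms the phases by a
recursive case analysis of runs of heavy edges.

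Below, the first layer is absent. The second and third are replaced by one
induction (Lemma~\ref{le:order}), which never enumerates components,
distinguishes paths from cycles, or searches for a minimum. The fourth becomes
the remark that fewer than $1/\eps$ edges of $\cM$ are heavier than
$\eps\,w(\cM)$.

\section{Proofs of Theorems \ref{th:mcm}--\ref{th:dyn}}

\runin{3.1~ An ordering lemma.}
For a real function $g$ and a set $P$, write $g(P)=\sum_{u\in P}g(u)$. On a
single directed cycle, the following lemma is the gasoline puzzle.

\begin{lemma}\label{le:order}
Consider a loopless digraph on a finite set $U$ with all in-degrees and
out-degrees at most $1$, and let $g:U\to\mathbb{R}$ satisfy $g(U)\ge0$. In
time $O(|U|)$ one can order $U$ so that
\begin{enumerate}
\item[(i)] every arc points either backwards or to the very next vertex, and
\item[(ii)] $g(P)\ge0$ for every prefix $P$.
\end{enumerate}
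\end{lemma}

\begin{proof}
We use induction on $|U|$, the case $|U|\le1$ being trivial. Pick $u$ with
$g(u)\ge0$. Let $s$ be the out-neighbor of $u$, or any other vertex if $u$ has
none. Delete $u$, replacing arcs $p\to u\to s$ with $p\ne s$ by $p\to s$, and
add $g(u)$ to the value of $s$. The new values $g'$ have the same total, so we
may order $U\setminus\{u\}$ by induction. Now put $u$ back: immediately before
$s$ if $u\to s$ is an arc, and at the front otherwise.

(i) If $u$ has no out-neighbor, then an arc into $u$ points backwards and the
other arcs are unaffected. Suppose that $u\to s$. This arc points to the next
vertex. An arc that avoids $u$ does not enter $s$, so the insertion does not
spoil it. Finally, an arc $p\to u$ points backwards if $p=s$, and otherwise it
inherits (i) from $p\to s$, since $u$ has taken the position of $s$.

(ii) As $u$ precedes $s$, a prefix $P$ that contains $s$ also contains $u$.
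Since $g(u)\ge0$, it follows that $g(P)\ge g'(P\setminus\{u\})$ for every
prefix $P$. The right side is nonnegative by induction.

Values never decrease, so the vertices of nonnegative value can be kept on a
stack. With doubly linked lists, each level of the induction takes constant
time.
\end{proof}

\runin{3.2~ The transformation in static graphs: proof of
Theorem~\ref{th:mwm}.}
The graph formed by the edges of $\cM\cup\cM'$ is bipartite, because the two
matchings alternate along any cycle. Let $U$ be one side of it. For $u\in U$,
let $b(u)$ and $r(u)$ be the edges of $\cM$ and of $\cM'$ at $u$,
respectively. A missing edge has weight $0$ and is otherwise ignored. Put
\[
  g(u)=w(r(u))-w(b(u)),\qquad\text{so that}\qquad g(U)=w(\cM')-w(\cM)\ge0 .
\]
For distinct $u,v\in U$, draw an arc $u\to v$ if $r(u)$ meets $b(v)$. These
edges can meet only at their endpoints outside $U$, so all in-degrees and
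out-degrees are at most $1$.

Let $u_1,\dots,u_n$ be the order given by Lemma~\ref{le:order}. Write
$b_i=b(u_i)$ and $r_i=r(u_i)$, treating these as missing when $i=0$ or
$i=n+1$, and define
\[
  \cM_j=\{r_i: i<j\}\cup\{b_i: i>j\},\qquad j=0,1,\dots,n+1 .
\]
Then $\cM_0=\cM$ and $\cM_{n+1}=\cM'$, and the step from $\cM_j$ to
$\cM_{j+1}$ deletes $b_{j+1}$ and inserts $r_j$. Each $\cM_j$ is a matching:
if $r_i$ met $b_k$ with $i<j<k$, the arc $u_i\to u_k$ would violate (i).
By~(ii),
\begin{equation}\label{eq:loss}
  w(\cM_j)\;=\;w(\cM)+g(\{u_i:1\le i<j\})-w(b_j)\;\ge\;w(\cM)-w(b_j).
\end{equation}

Call $j$ \emph{light} if $w(b_j)\le\eps\,w(\cM)$; in particular, $0$ and $n+1$
are light. End a phase at $\cM_j$ for every light $j\ge 1$. By~\eqref{eq:loss},
such a matching is short of $w(\cM)$ by at most $\min\{W,\eps\,w(\cM)\}$, as
required. Since the $b_j$ are distinct edges of $\cM$, fewer than $1/\eps$
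indices are not light. Hence a phase has at most $\lceil1/\eps\rceil$ steps,
of at most two operations each. Finding $U$, the arcs, the order and the
phases takes time $O(|\cM|+|\cM'|)$. \qed

\runin{3.3~ Proof of Theorem~\ref{th:mcm}.}
We use Theorem~\ref{th:mwm} with unit weights and $\eps=1$. If
$|\cM'|\le|\cM|$, transform $\cM'$ into $\cM$ and reverse the sequence; the
size stays at least $|\cM'|-1$. Otherwise a linear scan of $\cM\oplus\cM'$
finds an $\cM$-augmenting path $e_0,f_1,e_1,\dots,f_k,e_k$, with
$e_i\in\cM'$ and $f_i\in\cM$. Exchange $f_i$ for $e_{i-1}$ for
$i=1,\dots,k$, and then insert $e_k$. These phases lose nothing, and they
reach a matching of size $|\cM|+1\le|\cM'|$. From there,
Theorem~\ref{th:mwm} leads to $\cM'$ through matchings of size at least
$|\cM|$. \qed

\runin{3.4~ The fully dynamic setting: proof of Theorem~\ref{th:dyn}.}
Put $\delta=\eps/9$. Let $G_i$ be the graph after update $i$, and let $a_i$ be
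its maximum matching weight divided by $\beta$. We run $\cA$ in the background
and divide the updates into windows.

Suppose that a window starts at step $t$. Let $\cM$ be our previous output,
less any edge deleted by update $t$, and put $x=w(\cM)$ and
$\ell=\lfloor\delta x/\psi\rfloor$. The window consists of steps
$t,\dots,t+\ell$, during which we do the following.
\begin{enumerate}
\item List the edges of the matching held by $\cA$ at step $t$, stopping early
if their total weight reaches $2x+2\psi$. Let $\cM'$ be the heavier of the
listed matching and $\cM$.
\item Transform $\cM$ into $\cM'$ in the fixed graph $G_t$, using
Theorem~\ref{th:mwm} with its parameter set to $1$. Each phase has at most two
operations and ends at weight at least $x-\psi$.
\end{enumerate}
At each step we output the matching reached so far, without the edges deleted
since step $t$. As all weights are at least $1$, the total work is
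$O(x+\psi)$. We spread it evenly over the
$\ell+1\ge\max\{1,\delta x/\psi\}$ steps, so the additional time and the
recourse are $O(\psi/\eps)$ in every step.

It remains to bound the approximation ratio. An insertion raises $a_i$ by at
most $\psi$. A deletion does not raise $a_i$, and removes weight at most
$\psi$ from any matching. We claim that at the start of every window
\begin{equation}\label{eq:inv}
  a_t\le(1+2\delta)x+2\psi .
\end{equation}
This is clear for the first window, since $a_1\le\psi$. If it holds at step
$t$, then $a_t\le2x+2\psi$, so $w(\cM')\ge\max\{x,a_t\}$. The next window
starts at $t'=t+\ell+1$ with the surviving part of $\cM'$, of weight $x'$, say.
Since $(\ell+1)\psi\le\delta x+\psi$, we have
\[
  x'\ge x-(\delta x+\psi)\qquad\text{and}\qquad a_{t'}-x'\le\delta x+\psi .
\]
The first inequality gives $x\le2(x'+\psi)$. The second then gives
$a_{t'}\le(1+2\delta)x'+2\psi$, proving the claim.

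If $\ell=0$, the only output of the window is $\cM'$, of weight at least
$a_t$. Otherwise $\psi\le\ell\psi\le\delta x$. At each step $i$ of the window
the output then weighs at least $x-\psi-\ell\psi\ge(1-2\delta)x$, whereas
$a_i\le a_t+\ell\psi\le(1+5\delta)x$ by~\eqref{eq:inv}. As $\delta\le1/9$, we
have $(1+5\delta)/(1-2\delta)\le1+9\delta=1+\eps$. \qed

\section{Optimality of the Phase Length}\label{sec:opt}

The alternating cycle of \cite[App.~B]{SS21} shows that the value of $\Delta$
in Theorem~\ref{th:mwm} is within $2$ of the best possible. Let $0<\eps<1/2$
and $k=\lceil1/\eps\rceil-1\ge2$. Since $\eps k<1$, there is $\eta>0$ with
$(k-1)(1+\eta)<(1-\eps)k$. Let $\cM$ and $\cM'$ be the two perfect matchings
of a cycle of length $2k$, with edge weights $1$ and $1+\eta$, respectively.
Any other matching has at most $k-1$ edges, so it weighs less than
$(1-\eps)w(\cM)$. Some phase must therefore go directly from $\cM$ to $\cM'$,
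and $\Delta\ge2k=2\lceil1/\eps\rceil-2$.

\appendix
\section{Further details on the dynamic reduction}\label{app:impl}

{\bf Working in $G_t$.~}
We store the output with a mate pointer at each vertex, together with its
total weight, so a deletion updates it in constant time. Deleted edges and
vertices are stamped with their deletion time, and a reinserted one counts as
new. An operation of the transformation is applied to the output only if its
edge is still alive. The source $\cM$ of a window is obtained by filtering the
previous target according to these stamps. That target has $O(x+\psi)$ edges,
because the previous value of $x$ is at most $2(x+\psi)$, so this fits within
the stated work bound.

\runin{Reading the matching of $\cA$.}
Suppose that $\cA$ can list only its \emph{current} matching. Then we withhold
updates from $\cA$ and complete the listing during steps
$t,\dots,t+\lfloor\ell/2\rfloor$. In each of the remaining $\lceil\ell/2\rceil$
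steps we feed $\cA$ up to two updates, so it has caught up when the window
ends. An amortized bound $T$ is unaffected, and a worst-case bound $T$ becomes
$2T$.

\end{document}
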